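\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title{Signed delays and fastest mixing on a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the symmetric birth-and-death chains on $\{0,\ldots,n\}$ started
at~$0$. Fill and Kahn proved that the law of any such chain majorizes, at
every time, the law of the \emph{uniform chain}, whose edge probabilities
all equal $1/2$. We give a short proof. The tail probabilities of the two
chains are sums over the same lattice paths, and at alternate states the
sums compare term by term, because $e^y$ lies above its Taylor polynomials
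of odd degree. The proof makes no use of stochastic monotonicity. As a
result it also shows that the chain found by Fill and Kahn to be fastest
among monotone birth-and-death chains with a given log-concave stationary
distribution remains fastest when nonmonotone chains are admitted.
\end{abstract}

\maketitle

\section{Introduction and summary}

Boyd, Diaconis and Xiao~\cite{BDX} asked how transition probabilities
should be placed on the edges of a graph so that the resulting Markov chain
approaches a prescribed distribution as quickly as possible. For the path
$\{0,\ldots,n\}$ and the uniform distribution, the natural candidate is the
\emph{uniform chain} $U$, which steps left or right on the toss of a fair
coin and stays put when the step would leave the path. Boyd, Diaconis, Sun
and Xiao~\cite{BDSX} showed that $U$ has the best asymptotic rate of
convergence.

Answering a question of Diaconis, Fill and Kahn~\cite[Theorem~4.3]{FK}
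proved that $U$ is also best at every finite time. Say that a probability
mass function (p.m.f.) $v$ \emph{majorizes} a p.m.f.\ $w$ if, for each $k$,
the $k$ largest entries of $v$ have sum at least that of the $k$ largest
entries of $w$. Their theorem states that if $X$ is any symmetric
birth-and-death chain, and $X$ and $U$ both start at $0$, then the p.m.f.\
of $X_t$ majorizes that of $U_t$ for all $t$. Hence $U_t$ is at least as
close to uniform as $X_t$ in every Schur-convex measure of discrepancy,
total variation and separation included; see~\cite[Example~3.8]{FK}
and~\cite{MO}.

The proof in~\cite{FK}, the only earlier one known to us, has two stages.
The first introduces a partial order on stochastically monotone kernels and
shows that it is preserved by products of reversible ones. The kernel $K$ of
$X$ need not be monotone, but $K^2$ is, and a computation with $K^2$ then
settles even times. The second stage reaches odd times through six further
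lemmas \cite[Lemmas~4.4--4.9]{FK}. These sort the edges according to whether
their probabilities exceed $1/2$ and locate the first place where the two
kinds stop alternating.

In this paper we replace both stages by one identity and one scalar
inequality. The identity expresses $\PP(X_t>i)$ through a simple random walk
that suffers a geometric delay before each step. The walk is the same for
all kernels, and the uniform chain is the one with no delays. If the delays
were true random variables, they could only slow the walk down. In general
they have signed distributions, and the inequality says that the conclusion
survives whenever the time available for delays is odd.

In Section~\ref{Sdelay} we prove the inequality. In Section~\ref{Spath} we
prove the identity and deduce the Fill--Kahn theorem (Theorem~\ref{Tpath}).
These two sections are the whole proof, and they rely on no cited result.
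The intermediate statement~\eqref{Ecdf} and the closing averaging
step~\eqref{Eaverage} are taken from~\cite{FK}; what is new is the way
\eqref{Ecdf} is obtained. The sources of the other ideas are given in
Remarks~\ref{Rhunter} and~\ref{Rdual}.

In Section~\ref{Slog} we apply the same argument to a log-concave stationary
distribution. Here Fill and Kahn~\cite[Section~5.1]{FK} determined the
fastest \emph{monotone} birth-and-death chain started at $0$. We show
(Theorem~\ref{Tlog}) that no nonmonotone chain does better. We have not
found this extension in the literature.

\section{Signed geometric delays}\label{Sdelay}

For a real vector $b=(b_1,\ldots,b_\ell)$ and an integer $m\ge0$, define
\begin{equation}\label{EG}
G_m(b):=\sum_{d_1+\cdots+d_\ell\le m}\ \prod_{j=1}^{\ell}(1-b_j)\,b_j^{d_j},
\end{equation}
where the $d_j$ are nonnegative integers and $0^0=1$. Note that
$G_m(0,\ldots,0)=1$. When every $b_j$ lies in $[0,1)$, this is the
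probability that $\ell$ independent geometric delays total at most~$m$, so
it is at most $1$. For odd $m$ the bound extends to negative parameters.

\begin{lemma}\label{Ldelay}
If $m$ is odd and $b_j\le1$ for every $j$, then $G_m(b)\le1$.
\end{lemma}

\begin{proof}
If some $b_j=1$, then $G_m(b)=0$, so assume that every $b_j<1$. Let
$\xi_1,\ldots,\xi_\ell$ be independent exponential random variables with
mean $1$, and put $S:=\sum_j b_j\xi_j$. Since $\EE\,\xi_j^d=d!$, the
multinomial theorem gives
\begin{equation}\label{Emoment}
\frac{\EE\,S^r}{r!}=\sum_{d_1+\cdots+d_\ell=r}\ \prod_{j=1}^{\ell}b_j^{d_j}.
\end{equation}
Since $m+1$ is even, Taylor's theorem with the Lagrange remainder gives
$\sum_{r=0}^m y^r/r!\le e^y$ for all real $y$. Finally,
$\EE\,e^{b_j\xi_j}=1/(1-b_j)$. Therefore
\[
G_m(b)=\Bigl[\prod_j(1-b_j)\Bigr]\,\EE\sum_{r=0}^m\frac{S^r}{r!}
\le\Bigl[\prod_j(1-b_j)\Bigr]\,\EE\,e^S=1.\qedhere
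\]
\end{proof}

\begin{remark}\label{Rhunter}
The right side of~\eqref{Emoment} is the complete homogeneous symmetric
polynomial of degree $r$. Its representation as a moment is well known; see,
for example, Barvinok~\cite{Bar} and Sra~\cite[Lemma~12]{Sra}. It yields a
quick proof of Hunter's theorem~\cite{Hun} that these polynomials are
positive definite in even degree, as surveyed in~\cite{BCG}, and the proof
above is modeled on that one. Linear combinations of these polynomials are
treated by a similar averaging in~\cite{BGON}.
\end{remark}

\section{Fastest mixing on a path}\label{Spath}

Let $K$ be a symmetric birth-and-death kernel on $\{0,\ldots,n\}$, and write
\[
p_i:=K(i,i+1)=K(i+1,i),\qquad a_i:=1-2p_i\le1\qquad(0\le i<n).
\]
We allow holding at any state, and we allow $p_i=0$. The uniform chain is
the case $a_i\equiv0$.

\begin{theorem}[Fill and Kahn]\label{Tpath}
Let $X$ have kernel $K$, let $U$ be the uniform chain, and let $X_0=U_0=0$.
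Then for every $t\ge0$ the p.m.f.\ $\pi_t$ of $X_t$ majorizes the p.m.f.\
$\sigma_t$ of $U_t$.
\end{theorem}

We first derive a formula for the tail probabilities
\[
T_t(i):=\PP(X_t>i),\qquad R_t(i):=\PP(U_t>i).
\]
For $0\le i<n$, a \emph{route from $i$} is a sequence
$\gamma=(\gamma_0,\ldots,\gamma_\ell)$ with steps $\pm1$ such that
$\gamma_0=i$, $\gamma_\ell=-1$ and
$\gamma_0,\ldots,\gamma_{\ell-1}\in\{0,\ldots,n-1\}$. Let $\Gamma_i$ be the
set of routes from $i$, and write $|\gamma|:=\ell$ and
$a_\gamma:=(a_{\gamma_0},\ldots,a_{\gamma_{\ell-1}})$. Observe that
\begin{equation}\label{Eparity}
|\gamma|\equiv i+1\pmod 2\qquad\text{for every }\gamma\in\Gamma_i.
\end{equation}

\begin{lemma}\label{Lroutes}
For $t\ge0$ and $0\le i<n$,
\begin{equation}\label{Eroutes}
T_t(i)=\sum_{\gamma\in\Gamma_i,\ |\gamma|\le t}
2^{-|\gamma|}\,G_{t-|\gamma|}(a_\gamma),
\qquad
R_t(i)=\sum_{\gamma\in\Gamma_i,\ |\gamma|\le t}2^{-|\gamma|}.
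\end{equation}
\end{lemma}

\begin{proof}
In one step the mass to the right of $i$ changes by the net flow from $i$ to
$i+1$:
\begin{equation}\label{Eflow}
T_{t+1}(i)-T_t(i)=p_i\,[\pi_t(i)-\pi_t(i+1)].
\end{equation}
Substituting $\pi_t(j)=T_t(j-1)-T_t(j)$, we get
\begin{equation}\label{Erec}
T_{t+1}(i)=a_i\,T_t(i)+\frac{1-a_i}{2}\,[T_t(i-1)+T_t(i+1)]
\qquad(0\le i<n),
\end{equation}
with $T_t(-1)=1$, $T_t(n)=0$, and $T_0(i)=0$ for $i\ge0$.

Give a pause at $j$ the weight $a_j$, give a move from $j$ to either
neighbor the weight $(1-a_j)/2$, and let the weight of a walk be the product
of the weights of its pauses and moves. Iterating~\eqref{Erec} shows that
$T_t(i)$ is the total weight of the walks that start at $i$, avoid $n$, and
end on first reaching $-1$, at a time at most $t$.

Such a walk is specified by a route $\gamma\in\Gamma_i$, of length
$\ell\le t$ say, and by the numbers $d_1,\ldots,d_\ell$ of pauses made just
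before each of its $\ell$ moves. The only constraint on these numbers is
$d_1+\cdots+d_\ell\le t-\ell$, and the weight of the walk is
\[
2^{-\ell}\prod_{j=1}^{\ell}(1-a_{\gamma_{j-1}})\,a_{\gamma_{j-1}}^{d_j}.
\]
Summing over the $d_j$ gives the formula for $T_t(i)$. The formula for
$R_t(i)$ is the case $a_i\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpath}]
Let $\Pi_t:=1-T_t$ and $\Sigma_t:=1-R_t$ be the two distribution functions,
and let $0\le i<n$. If $t+i$ is even, then by~\eqref{Eparity} every index
$t-|\gamma|$ in~\eqref{Eroutes} is odd. Applying Lemma~\ref{Ldelay} to each
term gives $T_t(i)\le R_t(i)$, that is,
\begin{equation}\label{Ecdf}
\Sigma_t(i)\le\Pi_t(i)\qquad\text{if $t+i$ is even.}
\end{equation}
This also holds, with equality, at $i=-1$ and $i=n$.

Next, \eqref{Eflow} for the uniform chain and~\eqref{Eroutes} give
\[
\sigma_t(i)-\sigma_t(i+1)=2\,[R_{t+1}(i)-R_t(i)]
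=2^{-t}\,\#\{\gamma\in\Gamma_i:|\gamma|=t+1\}.
\]
Thus $\sigma_t$ is nonincreasing, and by~\eqref{Eparity} we have
$\sigma_t(i)=\sigma_t(i+1)$ when $t+i$ is odd.

It therefore suffices to find, for each $0\le i<n$, some $i+1$ entries of
$\pi_t$ with sum at least $\Sigma_t(i)$. If $t+i$ is even, the first $i+1$
entries will do, by~\eqref{Ecdf}. If $t+i$ is odd, then \eqref{Ecdf} applies
at $i-1$ and $i+1$, so
\begin{equation}\label{Eaverage}
\begin{split}
\Sigma_t(i)=\tfrac12[\Sigma_t(i-1)+\Sigma_t(i+1)]
&\le\tfrac12[\Pi_t(i-1)+\Pi_t(i+1)]\\
&=\Pi_t(i-1)+\tfrac12[\pi_t(i)+\pi_t(i+1)].
\end{split}
\end{equation}
In this case take the first $i$ entries together with the larger of
$\pi_t(i)$ and $\pi_t(i+1)$.
\end{proof}

\begin{remark}\label{Rdual}
(a) The kernel $K$ is monotone exactly when every $a_i\ge0$. The weights in
the proof of Lemma~\ref{Lroutes} are then the transition probabilities of
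the Siegmund dual of~$X$ (see~\cite{Sie} and~\cite[Section~4.3]{HM}), and
\eqref{Eroutes} is the standard decomposition of that chain into its jump
chain and holding times. Duals with negative rates have also been studied;
see V\"ollering~\cite{Vol}. Here the negative signs are handled one route at
a time by Lemma~\ref{Ldelay}.

(b) The parity conditions are needed. For $\ell=1$ we have
$G_m(b)=1-b^{m+1}$, which exceeds $1$ when $m$ is even and $b<0$.
Correspondingly, $\Sigma_1(0)>\Pi_1(0)$ when $p_0>1/2$.
\end{remark}

\section{Fastest mixing to a log-concave distribution}\label{Slog}

Let $\mu$ be a positive p.m.f.\ on $\{0,\ldots,n\}$ with
$\mu_i^2\ge\mu_{i-1}\mu_{i+1}$ for $0<i<n$. Following
\cite[Section~5]{FK}, define a birth-and-death kernel $K_\mu$ by
\[
K_\mu(i,i+1)=\alpha_i:=\frac{\mu_{i+1}}{\mu_i+\mu_{i+1}},\qquad
K_\mu(i+1,i)=1-\alpha_i\qquad(0\le i<n).
\]
The holding probability at an interior state $i$ is
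$\alpha_{i-1}-\alpha_i$, which is nonnegative by log-concavity, and $K_\mu$
is reversible with respect to $\mu$. Fill and Kahn showed that $K_\mu$ is
optimal in total variation, separation and $L^2$-distance among monotone
birth-and-death kernels. The next theorem drops the monotonicity assumption
and covers every convex divergence.

\begin{theorem}\label{Tlog}
Let $X$ be any birth-and-death chain on $\{0,\ldots,n\}$ for which $\mu$ is
stationary, let $Y$ have kernel $K_\mu$, and let $X_0=Y_0=0$. Fix $t\ge0$,
and put $f_i:=\PP(X_t=i)/\mu_i$ and $g_i:=\PP(Y_t=i)/\mu_i$. Then
\[
\sum_i\mu_i\,\phi(g_i)\le\sum_i\mu_i\,\phi(f_i)
\]
for every real convex function $\phi$ on an interval containing all the
$f_i$ and $g_i$.
\end{theorem}

\begin{proof}
Let $p_i$ and $q_i$ be the birth and death probabilities of $X$. Now put
$a_i:=1-p_i-q_{i+1}\le1$, $T_t(i):=\PP(X_t>i)$ and $R_t(i):=\PP(Y_t>i)$.
Under $\mu$ the net flow across each edge vanishes, so
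$\mu_ip_i=\mu_{i+1}q_{i+1}$. Hence $p_i=(1-a_i)\alpha_i$ and
$q_{i+1}=(1-a_i)(1-\alpha_i)$. In place of~\eqref{Eflow} and~\eqref{Erec} we
have
\begin{align*}
T_{t+1}(i)&=T_t(i)+p_i\,\PP(X_t=i)-q_{i+1}\,\PP(X_t=i+1)\\
&=a_i\,T_t(i)+(1-a_i)\,[\alpha_i\,T_t(i-1)+(1-\alpha_i)\,T_t(i+1)],
\end{align*}
and $Y$ is the case $a_i\equiv0$. So~\eqref{Eroutes} holds, by the same
proof, with $2^{-|\gamma|}$ replaced by the product $w(\gamma)$ of a factor
$\alpha_j$ for each step $j\to j-1$ of $\gamma$ and a factor $1-\alpha_j$
for each step $j\to j+1$. This product is positive and is the same for $X$
and $Y$. As before, we obtain for $0\le i<n$ that
\begin{gather}
\PP(Y_t\le i)\le\PP(X_t\le i)\qquad\text{if $t+i$ is even},\label{Ecdf2}\\
\mu_i\alpha_i\,(g_i-g_{i+1})=R_{t+1}(i)-R_t(i)
=\sum_{\gamma\in\Gamma_i,\ |\gamma|=t+1}w(\gamma).\label{Edrop}
\end{gather}

By~\eqref{Edrop} and~\eqref{Eparity}, $g$ is nonincreasing, and
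$g_i>g_{i+1}$ only if $t+i$ is even. So for any real $c$ the set
$D:=\{j:g_j>c\}$ is empty, or the whole path, or $\{0,\ldots,i\}$ with $t+i$
even. In each case $\PP(Y_t\in D)\le\PP(X_t\in D)$, the last
by~\eqref{Ecdf2}. Thus
\[
\sum_j\mu_j(g_j-c)^+=\PP(Y_t\in D)-c\,\mu(D)
\le\PP(X_t\in D)-c\,\mu(D)\le\sum_j\mu_j(f_j-c)^+.
\]
This is the theorem for $\phi(x)=(x-c)^+$, and for affine $\phi$ it holds
with equality. By linear interpolation, any convex $\phi$ agrees at the
finitely many points $f_j$, $g_j$ with an affine function plus a nonnegative
combination of functions $(x-c)^+$. The general case follows.
\end{proof}

\begin{example}
The choices $\phi(x)=|x-1|^p$ with $1\le p<\infty$, $(\sqrt{x}-1)^2$ and
$x\ln x$ show that $Y$ is optimal at every time in $L^p(\mu)$-distance
(hence in total variation), Hellinger distance and relative entropy. The
choices $\phi(x)=(\min f-x)^+$ and $(x-\max f)^+$ give $\min g\ge\min f$ and
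$\max g\le\max f$. So $Y$ is optimal in separation and $L^\infty$-distance
as well.
\end{example}

\begin{remark}
Our method is specific to time-homogeneous birth-and-death chains started at
an endpoint. The comparison inequalities of~\cite{FK} also apply to
partially ordered state spaces and to time-inhomogeneous chains, and we
offer no substitute for them there.
\end{remark}

\end{document}
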